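\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\lodd}{\Lambda^{\rm odd}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Counting lattice points in strata of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norbury proved that the number of lattice points in $\modm_{g,n}$ is a quasi-polynomial in the squares of the boundary lengths. We weight each fatgraph by an arbitrary function of its valencies and find all weights for which the count is a quasi-polynomial. In particular, the count on one stratum can be corrected to a quasi-polynomial by lower dimensional strata exactly when all of its valencies are odd.
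\end{abstract}

\maketitle

\section{Introduction}

For any positive numbers $\bb=(b_1,\dots,b_n)$, Strebel differentials identify the moduli space $\modm_{g,n}$ with the space of connected metric fatgraphs of genus $g$, with valencies at least 3, whose labeled boundary components have lengths $b_i$. The metrics on one fatgraph $\Gamma$ form a polytope $P_\Gamma(\bb)$. Let $N_\Gamma(\bb)$ be the number of them with positive integer edge lengths. The formula for $N_\Gamma$ changes from chamber to chamber, and changes again on the walls between chambers. Norbury \cite{Nor} proved that these changes cancel in the sum
\[ N_{g,n}(\bb)=\sum_\Gamma\frac{N_\Gamma(\bb)}{|\Aut\Gamma|}.\]
On each parity class with $\sum b_i$ even it is a polynomial of degree $3g-3+n$ in $b_1^2,\dots,b_n^2$. His theorem has since been made explicit in genus zero \cite{BGM}, and it has analogues for stable curves \cite{DN}, irreducible maps \cite{Bud} and Klein surfaces \cite{CGGO}.

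The moduli space is stratified by the valencies of $\Gamma$, and $N_{g,n}$ gives every stratum the weight 1. We determine all weights on the strata for which the same cancellation occurs. Collapsing edges can disconnect a fatgraph and can create vertices of valency 1 or 2, so from now on both are allowed.

Let $\Lambda=\bq[p_1,p_2,\dots]$ be the ring of symmetric functions and let $\lodd=\bq[p_1,p_3,p_5,\dots]$. If the partition $\mu$ has $m_k$ parts equal to $k$, put $p_\mu=\prod p_k^{m_k}$ and $\zz_\mu=\prod k^{m_k}m_k!$.

\begin{defn}
Let $N_\mu(b_1,\dots,b_n)=\sum N_\Gamma(\bb)/|\Aut\Gamma|$, summed over the labeled fatgraphs with $n$ boundary components and valencies $\mu$. For a \emph{weight} $F=\sum_\mu w(\mu)p_\mu/\zz_\mu\in\Lambda$ put $N_F=\sum_\mu w(\mu)N_\mu$.
\end{defn}

The answer involves one triangular operator on $\Lambda$. Define polynomials $\omega_j(k)$ by $\omega_0=1$ and, for $j\geq1$,
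\begin{equation}\label{eq:omega}
\omega_j(k+2)-\omega_j(k)=(k-2j+\tfrac52)\,\omega_{j-1}(k),\qquad\omega_j(-\tfrac12)=0.
\end{equation}
These are Stirling polynomials of the second kind, $\omega_j(k)=2^jS(y,y-j)$ with $y=(2k+1)/4$.

\begin{defn}
Put $\Omega x^k=\sum_{j\geq0}\omega_j(k)x^{k-2j}$ for $k\in\bz$. Identify the Schur function $s_\lambda$ with $x^{\lambda_1-1}\wedge x^{\lambda_2-2}\wedge\cdots$, and let $\Omega$ act on $\Lambda$ by acting on every factor.
\end{defn}

Thus $\Omega F$ is $F$ plus terms of lower degree, and $\Omega$ is invertible. Let $\ck\subset\Lambda$ be the span of the $s_\lambda$ for which $\lambda$ has non-empty 2-core. A \emph{quasi-polynomial} is a function on $\bz_+^n$ which, for some $M$, is polynomial on each congruence class modulo $M$. No walls are excluded.

\begin{theorem}\label{th:main}
The following conditions on a weight $F\in\Lambda$ are equivalent.
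\begin{enumerate}
\item[(i)] For every $n$, the count $N_F(b_1,\dots,b_n)$ is a quasi-polynomial.
\item[(ii)] For every $n$, it is a polynomial in $b_1^2,\dots,b_n^2$ on each parity class.
\item[(iii)] $F\in\Omega\lodd+\ck$.
\end{enumerate}
Moreover, $N_F$ vanishes for all $n\geq0$ if and only if $F\in\ck$.
\end{theorem}

So period 2 and evenness come automatically with quasi-polynomiality. The next result shows that Norbury's theorem is a special case.

\begin{theorem}\label{th:nor}
Let $F_m$ be the sum of $p_\mu/\zz_\mu$ over the partitions with all parts at least $3$ and $\sum(\mu_i-2)=m$. Then $F_m\in\Omega\lodd$.
\end{theorem}

The strata with odd valencies carry the Witten--Kontsevich cycles. Off the walls their volumes are polynomials whose coefficients are intersection numbers on these cycles, by the work of Kontsevich \cite{Kon} and Di Francesco, Itzykson and Zuber \cite{DFIZ}. Duryev, Goujard and Yakovlev \cite{DGY} showed how degenerate fatgraphs correct the top degree term of the lattice count on walls; see also \cite{MP}. The lower order terms depend on the chamber. For example, if $b_1>b_2$ have the same parity then
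\[ N_{(5,3)}(b_1,b_2)=\tfrac14(b_1^2+b_2^2)-2b_1-\tfrac12b_2+4.\]
Theorem~\ref{th:main} gives a correction which is exact in every degree and on every wall.

\begin{theorem}\label{th:strata}
Let $|\mu|$ be even. There are constants $c_\nu$ such that $N_\mu+\sum_{|\nu|<|\mu|}c_\nu N_\nu$ is a quasi-polynomial for every $n$ if and only if all parts of $\mu$ are odd. In that case the \emph{completed count} $\overline N_\mu=N_{\Omega p_\mu/\zz_\mu}$ is such a sum, and it is a polynomial in $b_1^2,\dots,b_n^2$ on each parity class.
\end{theorem}

The first completed counts are listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{Completed counts for $n\geq1$ and $\sum b_i$ even}\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||c|l|c|c||}
\hline\hline
$\mu$&$\overline N_\mu$&$n$&value\\ \hline
$(1,1)$&$N_{11}$&1&$\frac12$\\ \hline
$(3,1)$&$N_{31}+N_2$&2&$1$\\ \hline
$(3,3)$&$N_{33}+N_4+\frac18N_{11}$&3&$1$\\
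&&1&$\frac1{48}(b_1^2-1)$\\ \hline
$(5,1)$&$N_{51}+2N_4+2N_{211}+\frac78N_{11}$&3&$3$\\
&&1&$\frac1{16}(2b_1^2-1)$\\ \hline
$(5,3)$&$N_{53}+3N_6+N_{321}+\frac{37}{16}N_{31}+3N_{22}+\frac5{16}N_2$&4&$9$\\
&&2&$\frac14(b_1^2+b_2^2)-\frac3{16}$\\
\hline\hline
\end{tabular}
\end{table}

Taking a logarithm as in Section~\ref{sec:vol} gives a connected version $\overline N{}^\circ_\mu$. It is the lattice count of the connected fatgraphs with valencies $\mu$, plus a combination of counts $N_\Gamma$ with fewer edges. Norbury's descriptions of the top and bottom coefficients carry over.

\begin{cor}\label{th:vol}
Let $\mu$ be a partition of $2e$ into odd parts, realised by some connected fatgraph with $n$ boundary components. On each parity class with $\sum b_i$ even, $\overline N{}^\circ_\mu(b_1,\dots,b_n)$ is a polynomial of degree $(e-n)/2$ in the $b_i^2$, and its top degree part is the volume of the stratum.
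\end{cor}

\begin{cor}\label{th:euler}
If $F$ satisfies the conditions of Theorem~\ref{th:main}, the polynomial which represents $N_F$ for even $b_i$ has as its constant term the weighted Euler characteristic
$\sum_\Gamma(-1)^{e(\Gamma)-n}w(\Gamma)/|\Aut\Gamma|$.
\end{cor}

Here $e(\Gamma)$ is the number of edges and $w(\Gamma)$ is the weight of the valencies of $\Gamma$. The completions use fatgraphs which lie outside the moduli space. Inside it, and among weights which are products over the vertices, Norbury's theorem cannot be extended.

\begin{theorem}\label{th:rigid}
Given numbers $t_3,t_4,\dots$, define $N^t_{g,n}$ like $N_{g,n}$ but with a factor $t_k$ for each vertex of valency $k$. Then $N^t_{0,n}$ is a quasi-polynomial for all $n\geq3$ if and only if $t_k=t_3^{k-2}$ for all $k$.
\end{theorem}

The closest earlier result is due to Goujard and M\"oller \cite[Section 7]{GM}. Eskin and Okounkov \cite{EO} encoded the strata by polynomials in two families of functions on partitions, written $q_k$ and $\bar q_k$ below. Goujard and M\"oller proved that products of the $\bar q_k$ give quasi-polynomial Hurwitz numbers, and they noted that this fails for the $q_k$. The sufficiency half of Lemma~\ref{th:pole} is therefore essentially their theorem. What we add is the converse for arbitrary polynomials, the explicit description by $\Omega$ of the corresponding weights on fatgraphs, and Theorems~\ref{th:nor}--\ref{th:rigid}. The idea of completing by lower order terms comes from the completed cycles of Okounkov and Pandharipande \cite{OP}.

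Section~\ref{sec:fat} reduces quasi-polynomiality to the absence of one pole and computes that pole. Theorems~\ref{th:main} and \ref{th:strata} and the corollaries are proved in Section~\ref{sec:comp}. Section~\ref{sec:mod} returns to $\modm_{g,n}$ and proves Theorems~\ref{th:nor} and \ref{th:rigid}.

\section{Fatgraphs}\label{sec:fat}

A fatgraph is a finite set of oriented edges with a permutation $\tau_0$ and a fixed point free involution $\tau_1$. Its vertices, edges and boundary components are the cycles of $\tau_0$, $\tau_1$ and $\tau_0\tau_1$. Automorphisms of a labeled fatgraph fix each boundary component. The empty fatgraph is the only one with $n=0$.

Write $E'$ and $E''$ for the labels on the two sides of an edge $E$. The incidence matrix $A_\Gamma$ has columns $\mathbf e_{E'}+\mathbf e_{E''}$, and $N_\Gamma(\bb)$ counts the positive integer solutions of $A_\Gamma\mathbf x=\bb$. If $\Gamma$ is connected and has a vertex of odd valency then
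\begin{equation}\label{eq:lattice}
A_\Gamma\bz^{e(\Gamma)}=\{\bb\in\bz^n:\textstyle\sum b_i\text{ is even}\}.
\end{equation}
Indeed, the alternating sum of the columns around that vertex is $2\mathbf e_i$ for some $i$, and connectedness then gives every $\mathbf e_i\pm\mathbf e_j$.

\subsection{Generating functions}

With $p_k(z)=\sum_iz_i^k$, put
\begin{equation}\label{eq:phi}
\Phi_F=\sum_{n\geq0}\frac1{n!}\sum_{\bb\in\bz_+^n}N_F(\bb)\,p_{b_1}(z)\cdots p_{b_n}(z).
\end{equation}
Only finitely many $n$ contribute. Summing over edge lengths gives
\begin{equation}\label{eq:rn}
R_n(z_1,\dots,z_n):=\sum_{\bb}N_F(\bb)z_1^{b_1}\cdots z_n^{b_n}
=\sum_\Gamma\frac{w(\Gamma)}{|\Aut\Gamma|}\prod_E\frac{z_{E'}z_{E''}}{1-z_{E'}z_{E''}}.
\end{equation}
Hence $\Phi_F(z_1,\dots,z_r)$ is a symmetric rational function whose denominator is a product of factors $1-z_iz_j$ with $i\leq j$.

\begin{lemma}\label{th:gen}
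{\rm(a)} If condition {\rm(i)} of Theorem~\ref{th:main} holds, then $\Phi_F(z_1,\dots,z_r)$ has no pole along $z_1z_2=1$.

{\rm(b)} Suppose that for every even $r$ it has no pole along $z_1z_2=1$, and that $\Phi_F(z,z^{-1},z_3,\dots,z_r)$ is independent of $z$. Then condition {\rm(ii)} holds.
\end{lemma}

\begin{proof}
(a) A quasi-polynomial is a linear combination of products $\prod\zeta_i^{b_i}b_i^{k_i}$, where the $\zeta_i$ are roots of unity. So $\Phi_F$ is a polynomial in sums $\sum_j\xi(z_j)$, where each $\xi$ is a rational function of one variable.

(b) By symmetry $\Phi_F$ has poles only along $z_i=\pm1$. The same holds for odd $r$, as we see by setting one variable to zero. Evaluate $\Phi_F$ on the list in which $z_i$ is repeated $m_i$ times, for $1\leq i\leq n$. By (\ref{eq:phi}) the result is a polynomial in $m_1,\dots,m_n$, and the coefficient of $m_1\cdots m_n$ is $R_n$. By interpolation $R_n$ is a linear combination of such evaluations, so it has denominator $\prod(1-z_i^2)^M$ for some $M$.

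By (\ref{eq:rn}), $R_n$ vanishes at $z_i=0$ and is bounded as $z_i\to\infty$. The functions of one variable with these two properties and denominator $(1-z^2)^M$ form a space of dimension $2M$, with basis
\[ \xi_k^\pm(z)=\sum_{b>0}(\pm1)^bb^kz^b,\qquad0\leq k<M.\]
Thus $R_n$ is a combination of products $\prod_i\xi^{\pm}_{k_i}(z_i)$, and $N_F$ is a polynomial on each parity class.

Now use $m_1$ copies of the pair $z_1,z_1^{-1}$ in place of $m_1$ copies of $z_1$. By hypothesis the value of $\Phi_F$ does not depend on $z_1$. Neither, therefore, does the coefficient of $m_1\cdots m_n$, which is
\[ R_n(z_1,z_2,\dots,z_n)+R_n(z_1^{-1},z_2,\dots,z_n).\]
We have $\xi_0^\pm(z)+\xi_0^\pm(z^{-1})=-1$. Applying $(z\,d/dz)^k$ gives $\xi_k^\pm(z^{-1})=(-1)^{k+1}\xi_k^\pm(z)$ for $k>0$. Hence no odd $k_1$ occurs in $R_n$. So the polynomials are even in $b_1$, and by symmetry in every $b_i$.
\end{proof}

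\subsection{Characters}

We use standard facts on Schur functions, cores and quotients from \cite[Chapter I]{Mac}. Call $\lambda$ \emph{balanced} if its 2-core is empty. If $r$ is even and $\lambda$ has at most $r$ rows, this means that exactly half of the numbers $h_i=\lambda_i+r-i$, $1\leq i\leq r$, are even. The character value $\chi^\lambda(2,\dots,2)$ is non-zero exactly for balanced $\lambda$. For such $\lambda$ we may therefore follow \cite{EO} and define
\[ F^*(\lambda)=\frac{\langle Fe^{p_2/2},s_\lambda\rangle}{\langle e^{p_2/2},s_\lambda\rangle}.\]
Put
\[ W=\exp\sum_{k\geq1}\frac{p_k(z)^2}{2k}=\prod_{i,j}(1-z_iz_j)^{-1/2}=\sum_\lambda W_\lambda s_\lambda(z).\]

\begin{lemma}\label{th:char}
We have $W_\lambda\neq0$ exactly for balanced $\lambda$, and
\[ \Phi_FW=\sum_{\lambda\ \rm balanced}F^*(\lambda)W_\lambda s_\lambda(z).\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the linear map which sends $p_\nu/\zz_\nu$ to $\sum_\Gamma\prod_ip_{b_i}(z)/|\Aut\Gamma|$. Here $\Gamma$ runs over the unlabeled fatgraphs with valencies $\nu$, and the $b_i$ are its boundary lengths when every edge has length 1. Equivalently, $\mathcal Gp_\nu=\sum_{\tau_1}p_{{\rm type}(\tau_0\tau_1)}$ for a fixed $\tau_0$ of cycle type $\nu$. So $\mathcal G$ is multiplication by the class sum of the fixed point free involutions. It follows that $\mathcal Gs_\lambda=g_\lambda s_\lambda$, where $g_\lambda$ is a positive multiple of $\chi^\lambda(2,\dots,2)$, and $g_\lambda=0$ for odd $|\lambda|$.

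The series $\mathcal G(e^{p_2/2}p_\mu/\zz_\mu)$ counts fatgraphs with unit edges and a chosen set of bivalent vertices, such that the other vertices have valencies $\mu$. A component in which every vertex is chosen is a cycle. A cycle of length $k$ contributes $p_k^2/2k$, so these components give the factor $W$. Erasing the chosen vertices from the remaining components leaves a fatgraph with valencies $\mu$ and positive integer edge lengths. Thus $\mathcal G(Fe^{p_2/2})=\Phi_FW$. Comparing with the case $F=1$ proves both statements.
\end{proof}

For $k\geq1$ define
\begin{align*}
q_k(\lambda)&=\sum_{i\geq1}\left[(\lambda_i-i+\tfrac12)^k-(-i+\tfrac12)^k\right],\\
\bar q_k(\lambda)&=\sum_{i\geq1}\left[(-1)^{\lambda_i-i}(\lambda_i-i+\tfrac12)^k-(-1)^i(-i+\tfrac12)^k\right].
\end{align*}
On partitions with at most $r$ rows, $r$ even, these are
\begin{equation}\label{eq:sums}
\sum_{i=1}^r(h_i-r+\tfrac12)^k\quad\text{and}\quad\sum_{i=1}^r(-1)^{h_i}(h_i-r+\tfrac12)^k
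\end{equation}
up to additive constants. The half sum and half difference of these expressions are shifted power sums of the even $h_i$ and of the odd $h_i$ respectively. Hence a non-zero polynomial in $q_1,\dots,q_m,\bar q_1,\dots,\bar q_m$ cannot vanish on all balanced partitions with at most $r$ rows once $r\geq2m$. The same is true with any other shift in place of $-r+\frac12$.

\subsection{Poles}

The next proof uses Schur's Pfaffian, as does the treatment of volumes in \cite{DFIZ}.

\begin{lemma}\label{th:pole}
Suppose that $F^*=T(q_k;\bar q_k)$ for a polynomial $T$. If $T$ involves only the $\bar q_k$, then the hypothesis of Lemma~\ref{th:gen}{\rm(b)} holds. Otherwise $\Phi_F(z_1,\dots,z_r)$ has a pole along $z_1z_2=1$ for all large even $r$.
\end{lemma}

\begin{proof}
Fix an even $r$ and put $\Delta=\prod_{i<j}(z_i-z_j)$. Schur's identity (see \cite{Ste}) states that
\[ \Pf\left(\frac{z_i-z_j}{1-z_iz_j}\right)=\prod_{i<j}\frac{z_i-z_j}{1-z_iz_j}.\]
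Therefore
\[ \Delta W=\Pf\big(K(z_i,z_j)\big),\qquad K(z,y)=\frac{z-y}{(1-zy)\sqrt{(1-z^2)(1-y^2)}}.\]
A direct calculation gives
\begin{equation}\label{eq:K}
K(-z,-y)=-K(z,y),\qquad(z\partial_z-y\partial_y)K=\frac{(z+y)(1-zy)}{(1-z^2)^{3/2}(1-y^2)^{3/2}}.
\end{equation}

Let $\eta_i=z_i\partial_{z_i}-r+\frac12$, and let $\sigma_i$ change the sign of $z_i$. These operators commute. The determinant $\Delta s_\lambda=\det(z_i^{h_j})$ is an eigenvector of $\sum\eta_i^k$ and $\sum\sigma_i\eta_i^k$, with eigenvalues (\ref{eq:sums}). Absorb the additive constants into $T$, which does not change the set of variables that it involves. By Lemma~\ref{th:char},
\[ \Delta W\Phi_F=T\Big(\sum_i\eta_i^k;\sum_i\sigma_i\eta_i^k\Big)\Delta W.\]

Let $\co$ consist of the products of $\prod(1-z_i^2)^{-1/2}$ with rational functions that have no pole along $z_1z_2=\pm1$. It is preserved by all $\eta_i$ and $\sigma_i$. Expanding the Pfaffian gives
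\begin{equation}\label{eq:pf}
\Delta W\equiv K(z_1,z_2)\Pi\pmod\co,
\end{equation}
where $\Pi$ is the same Pfaffian in $z_3,\dots,z_r$. By (\ref{eq:K}), both $\sigma_1+\sigma_2$ and $\eta_1-\eta_2$ map $K(z_1,z_2)\Pi$ into $\co$. Modulo $\co$ we may therefore replace $\sigma_2$ by $-\sigma_1$ and $\eta_2$ by $\eta_1$. Put $q_k'=\sum_{i>2}\eta_i^k$ and $\bar q_k'=\sum_{i>2}\sigma_i\eta_i^k$. Define polynomials $T_j$ by
\[ T(q_k+2\eta^k;\bar q_k)=\sum_{j=0}^d\eta^jT_j(q_k;\bar q_k),\]
with $d\geq 0$ as small as possible. Then
\begin{equation}\label{eq:sing}
\Delta W\Phi_F\equiv\sum_{j=0}^d\big(\eta_1^jK(z_1,z_2)\big)\cdot T_j(q_k';\bar q_k')\Pi\pmod\co.
\end{equation}
The function $\eta_1^jK(z_1,z_2)$ has a pole of order exactly $j+1$ along $z_1z_2=1$.

If $T$ involves only the $\bar q_k$ then $d=0$. Dividing (\ref{eq:sing}) by (\ref{eq:pf}) shows that $\Phi_F$ is regular along $z_1z_2=1$. Its value there is $(T_0\Pi)/\Pi$, which depends only on $z_3,\dots,z_r$.

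Suppose instead that $T$ involves some $q_k$, and let $m$ bound the indices of its variables. The vectors $2(\eta,\dots,\eta^m)$ span $\bq^m$, so $T$ is not invariant under translation of $(q_1,\dots,q_m)$ by all of them. Hence $d\geq1$ and $T_d\neq0$. By Lemma~\ref{th:char}, $\Pi$ is a sum of joint eigenvectors of the $q_k'$ and $\bar q_k'$, with a non-zero term for every balanced partition with at most $r-2$ rows. The observation after (\ref{eq:sums}) gives $T_d\Pi\neq0$ when $r-2\geq2m$. Then (\ref{eq:sing}) has a pole of order $d+1$, and $\Phi_F$ has a pole of order $d$.
\end{proof}

\section{Completed strata}\label{sec:comp}

\subsection{The infinite wedge}

We recall the boson-fermion correspondence \cite{KR,OP}. Consider operators $Ax^k=\sum_lA_{lk}x^l$ in which $l-k$ is bounded above on the non-zero entries. Call $A$ \emph{lowering} if $l<k$ on all of them. Let $\widehat A$ act on the wedges $s_\lambda$ by the Leibniz rule, with the diagonal part normalised to vanish on $s_\emptyset=1$. Then
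\begin{equation}\label{eq:wedge}
\begin{gathered}
\widehat{x^k}=p_k,\qquad\widehat{x^{-k}}=k\frac\partial{\partial p_k}\qquad(k>0),\\
[\widehat A,\widehat B]=\widehat{[A,B]}+\sum_{i<0\leq j}(A_{ij}B_{ji}-B_{ij}A_{ji}).
\end{gathered}
\end{equation}
If $A$ is lowering then $\widehat A1=0$. Iterating the commutation relation gives
\begin{equation}\label{eq:conj}
e^{\widehat B}\widehat Ae^{-\widehat B}=\widehat{e^{{\rm ad}B}A}+\text{constant}
\end{equation}
in each of three cases: $B$ is lowering, ${\rm ad}B$ is nilpotent on $A$, or $B$ is divisible by a formal parameter. The operator $\Omega$ on $\Lambda$ is $e^{\widehat B}$ for the lowering operator $B=\log\Omega$.

Let $D=x\partial_x+\frac12$ and $\sigma x^k=(-1)^kx^k$. Then $\widehat{D^k}$ and $\widehat{\sigma D^k}$ act on $s_\lambda$ by $q_k(\lambda)$ and $\bar q_k(\lambda)$. We have the operator identities
\begin{equation}\label{eq:inter}
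\Omega\sigma=\sigma\Omega,\qquad\Omega\,x^2\,\Omega^{-1}=x^2+D,\qquad e^{{\rm ad}(x^2/2)}(x^2+D)=D.
\end{equation}
The middle one is the recursion (\ref{eq:omega}).

Let $\Lambda^0$ be the span of the balanced $s_\lambda$, so that $\Lambda=\Lambda^0\oplus\ck$. An operator which commutes with $\sigma$ preserves the parity of each exponent in a wedge, so it preserves both summands. This applies to $\Omega^{\pm1}$, to $\partial/\partial p_{2k}$, and to the commuting operators
\[ a_k=\widehat{x^{2k}}=p_{2k},\qquad\bar a_k=\widehat{\sigma x^{2k}}\qquad(k\geq1).\]
Separating the even and odd powers of $x$ identifies $\Lambda^0$ with $\Lambda\otimes\Lambda$. This is the 2-quotient. By (\ref{eq:wedge}) the operators $\frac12(a_k\pm\bar a_k)$ become multiplication by $p_k$ in the two factors. Hence every $G\in\Lambda$ can be written uniquely as
\[ G=S_G(a_k;\bar a_k)1+G',\qquad S_G\text{ a polynomial},\quad G'\in\ck.\]

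\begin{lemma}\label{th:wedge}
{\rm(a)} There are constants $c_k,\bar c_k$ such that $(\Omega G)^*=S_G(q_k+c_k;\bar q_k+\bar c_k)$ for all $G\in\Lambda$.

{\rm(b)} The polynomial $S_G$ involves only the $\bar a_k$ if and only if $G\in\lodd+\ck$.
\end{lemma}

\begin{proof}
(a) By (\ref{eq:conj}) and (\ref{eq:inter}),
\[ e^{p_2/2}\Omega\,a_k=(\widehat{D^k}+c_k)e^{p_2/2}\Omega,\qquad
e^{p_2/2}\Omega\,\bar a_k=(\widehat{\sigma D^k}+\bar c_k)e^{p_2/2}\Omega.\]
Since $\Omega1=1$, it follows that
\[ e^{p_2/2}\Omega G=S_G(\widehat{D^k}+c_k;\widehat{\sigma D^k}+\bar c_k)\,e^{p_2/2}+e^{p_2/2}\Omega G'.\]
The last term contains no balanced Schur function. Taking the coefficient of a balanced $s_\lambda$ proves (a).

(b) By (\ref{eq:wedge}),
\[ [\widehat{x^{-2k}},\bar a_l]=\delta_{kl}\sum_{i=-2k}^{-1}(-1)^i=0.\]
So $\partial/\partial p_{2k}$ commutes with every $\bar a_l$, and it sends $S_G1$ to $(\partial S_G/\partial a_k)1$. If $S_G$ involves only the $\bar a_k$, this shows that $S_G1\in\lodd$. Conversely, if $G\in\lodd+\ck$ then $\partial G/\partial p_{2k}\in\ck$. Its component $(\partial S_G/\partial a_k)1$ in $\Lambda^0$ is then zero, so $\partial S_G/\partial a_k=0$.
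\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $F=\Omega G$. Since $\Omega\ck=\ck$, condition (iii) says that $G\in\lodd+\ck$. By Lemma~\ref{th:wedge}, $F^*$ is a polynomial in the $q_k$ and $\bar q_k$, and it involves only the $\bar q_k$ exactly when (iii) holds. Lemmas~\ref{th:pole} and \ref{th:gen}(b) show that (iii) implies (ii). Lemmas~\ref{th:gen}(a) and \ref{th:pole} show that (i) implies (iii). Clearly (ii) implies (i).

By Lemma~\ref{th:char}, $N_F$ vanishes for all $n$ if and only if $F^*$ vanishes on balanced partitions. This is equivalent to $S_G=0$, that is, to $F\in\ck$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strata}]
If all parts of $\mu$ are odd, apply Theorem~\ref{th:main} to $\Omega p_\mu/\zz_\mu$.

Conversely, suppose that $F$ satisfies (i) and has top degree part $p_\mu/\zz_\mu$. Then $\Omega^{-1}F$ has the same top degree part, and it lies in the graded subspace $\lodd+\ck$. Hence $p_\mu\in\lodd+\ck$. Suppose that $\mu$ has a part $2k$, and remove it to obtain $\nu$. Applying $\partial/\partial p_{2k}$ gives $p_\nu\in\ck$, so $N_\nu$ vanishes for all $n\geq0$. This is impossible, because $|\nu|$ is even and any choice of $\tau_1$ produces a fatgraph with valencies $\nu$.
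\end{proof}

{\em Remark.} By (\ref{eq:inter}), $\Omega$ conjugates $x^k$ to the power $(x^2+D)^{k/2}$. For even $k$ this corresponds to $q_{k/2}$, which up to normalisation is a completed cycle of \cite{OP}. A completed vertex of odd valency can thus be viewed as a completed cycle of half-integer length.

\subsection{Volume and Euler characteristic}\label{sec:vol}

For formal variables $t_1,t_3,t_5,\dots$ put $t_\mu=\prod t_{\mu_i}$, and consider
\[ \log\sum_{\mu\text{ with odd parts}}t_\mu\,\Phi_{\Omega p_\mu/\zz_\mu}.\]
The coefficient of $t_\mu$ has the form (\ref{eq:phi}) for a unique symmetric function of $\bb$, and this defines $\overline N{}^\circ_\mu$. Multiplying two series of the form (\ref{eq:phi}) corresponds to the operation $\sum_{I\sqcup J}N(\bb_I)N'(\bb_J)$ on counts. This operation preserves condition (ii), so $\overline N{}^\circ_\mu$ satisfies (ii). Without $\Omega$, the logarithm would count the connected fatgraphs with valencies $\mu$. The lower order terms of $\Omega$ add a combination of counts $N_\Gamma$ with fewer edges.

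We normalise volume in $P_\Gamma(\bb)$ so that the integer lattice in $\ker A_\Gamma$ has covolume 1. The volume of the stratum is $\sum{\rm Vol}\,P_\Gamma(\bb)/|\Aut\Gamma|$, summed over the connected $\Gamma$ with valencies $\mu$, for generic $\bb$.

\begin{proof}[Proof of Corollary~\ref{th:vol}]
Outside finitely many hyperplanes, only those $\Gamma$ for which $A_\Gamma$ has rank $n$ contribute. For these, $N_\Gamma(\bb)=O(|\bb|^{e(\Gamma)-n})$, so the correction terms are $O(|\bb|^{e-n-1})$. If $\Gamma$ is in the stratum and $\sum b_i$ is even, then (\ref{eq:lattice}) gives
\[ N_\Gamma(\bb)={\rm Vol}\,P_\Gamma(\bb)+O(|\bb|^{e-n-1}).\]
The volume of the stratum is a non-zero piecewise polynomial function, homogeneous of degree $e-n$. So each polynomial representing $\overline N{}^\circ_\mu$ for even $\sum b_i$ has degree $e-n$ in $\bb$, and its top degree part is the volume.
\end{proof}

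\begin{proof}[Proof of Corollary~\ref{th:euler}]
As in \cite{Nor} we evaluate at infinity. We have $\xi_0^\pm(\infty)=-1$, and $\xi_k^\pm(\infty)=0$ for $k>0$. So $R_n(\infty,\dots,\infty)$ is $(-1)^n$ times the required constant term. By (\ref{eq:rn}) it also equals $\sum_\Gamma(-1)^{e(\Gamma)}w(\Gamma)/|\Aut\Gamma|$.
\end{proof}

\subsection{Calculating $\overline N_{(5,1)}$}

With $\kappa=k+\frac12$,
\[ \omega_1=\tfrac14\kappa(\kappa-2),\qquad\omega_2=\tfrac1{96}\kappa(\kappa-2)(\kappa-4)(3\kappa-10).\]
Applying $\Omega$ to $p_5p_1=s_6-s_{42}+s_{321}-s_{2211}+s_{111111}$ gives
\[ \Omega(p_5p_1)=p_5p_1+\tfrac52p_4+\tfrac52p_2p_1^2+\tfrac{35}{16}p_1^2,\]
and hence the combination in Table~\ref{tab}. For $n=1$ and $b_1=2m$ each term counts metrics on a single fatgraph, and
\[ \overline N_{(5,1)}(2m)=\binom{m-1}2+2\cdot\frac{m-1}4+2\cdot\frac{m-1}2+\frac78\cdot\frac12=\frac{m^2}2-\frac1{16}.\]
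The case $n=3$ is the introductory example of \cite{DGY}. There $N_{51}=3$ off the walls. At generic points of the wall $b_1=b_2+b_3$ we have $N_{51}=1$ and $N_4=1$. At generic points of the wall $b_2=b_3$ we have $N_{51}=2$ and $N_{211}=\frac12$, the latter from the disjoint union of a loop and an interval. The total is 3 in each case.

\section{The moduli space}\label{sec:mod}

The first step of the following proof is an argument of the type introduced by Kac and Schwarz \cite{KS}.

\begin{proof}[Proof of Theorem~\ref{th:nor}]
We work with power series in $\hbar$. Put $V=\sum_{k\geq3}\hbar^{k-2}x^k/k$, so that
\[ F=\sum_m\hbar^mF_m=e^{\widehat V}1,\]
and let $G=\Omega^{-1}F$. With $y=x^{-2}-\hbar x^{-1}$ we have
\[ e^{-V}(x^2+D)e^V=\frac{x^2}{1-\hbar x}+D=y^{-1}+D.\]
The inverse of this operator is $\sum_{j\geq0}(-yD)^jy$, which is lowering. By (\ref{eq:conj}) and (\ref{eq:inter}), the operator $e^{-\widehat V}\Omega\,\widehat{x^{-2k}}\,\Omega^{-1}e^{\widehat V}$ therefore sends 1 to a constant. In other words $\partial G/\partial p_{2k}=\gamma_kG$ for some $\gamma_k\in\bq[[\hbar]]$. Since $G\in1+\hbar\Lambda[[\hbar]]$, each $\gamma_k$ is divisible by $\hbar$, and only finitely many are non-zero modulo any power of $\hbar$. Thus
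\[ G=\exp\Big(\sum_k\gamma_kp_{2k}\Big)G_0,\qquad G_0\in\lodd[[\hbar]].\]
By Lemma~\ref{th:wedge},
\begin{equation}\label{eq:gamma}
F^*=\exp\Big(\sum_k\gamma_kq_k\Big)T(\bar q_k),\qquad T=1+O(\hbar).
\end{equation}
It remains to prove that every $\gamma_k$ vanishes. We do this by evaluating (\ref{eq:gamma}) on partitions with two rows.

Write $e^{x^2/2+V}=\sum_hf_hx^h$. Differentiating gives
\[ hf_h=\hbar(h-1)f_{h-1}+f_{h-2}.\]
Each coefficient of $e^V$ in $\hbar$ is a polynomial in $x$. So there are $u,v\in\bq[h][[\hbar]]$ with $f_h=u(h)/h!!$ for even $h$ and $f_h=v(h)/(h-1)!!$ for odd $h$. The recursion becomes
\begin{align*}
u(h)&=\hbar(h-1)v(h-1)+u(h-2),\\
h\,v(h)&=\hbar(h-1)u(h-1)+(h-1)v(h-2).
\end{align*}
Each identity holds for infinitely many $h$, hence for all $h$. Substituting them into
\[ C(h)=u(h)u(h-1)-h\,v(h)v(h-1)\]
gives $C(h)=C(h-1)$. So $C$ is independent of $h$.

Let $\{\lambda_1+1,\lambda_2\}=\{h,h'\}$ with $h$ even and $h'$ odd. The Jacobi--Trudi formula gives $\langle Fe^{p_2/2},s_\lambda\rangle=\pm(f_hf_{h'-1}-f_{h-1}f_{h'})$. Dividing by the value at $\hbar=0$,
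\[ F^*(\lambda)=u(h)u(h'-1)-h\,v(h-1)v(h').\]
At each order in $\hbar$, equation (\ref{eq:gamma}) is now an identity of polynomials in $h$ and $h'$, so we may set $h'=h$. The left side becomes the constant $C$. By (\ref{eq:sums}), each $\bar q_k$ becomes constant, and $q_k$ becomes $2(h-\frac32)^k$ plus a constant. Therefore $\sum_k\gamma_k(h-\frac32)^k$ is independent of $h$, and all $\gamma_k$ are zero.
\end{proof}

For this $F$ we have
\[ \log\Phi_F=\sum_{g,n}\frac{\hbar^{2(2g-2+n)}}{n!}\sum_\bb N_{g,n}(\bb)\,p_{b_1}(z)\cdots p_{b_n}(z).\]
So Theorems~\ref{th:main} and \ref{th:nor} show that $N_{g,n}$ is a polynomial in the $b_i^2$ on each parity class. The proof of Corollary~\ref{th:vol}, with $e=6g-6+3n$, gives the degree $3g-3+n$. This recovers \cite[Theorem 1]{Nor}.

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
A connected genus 0 fatgraph with $n$ boundary components and valencies $\mu$ has $\sum(\mu_i-2)=2n-4$. So if $t_k=t_3^{k-2}$ for all $k$, then $N^t_{0,n}=t_3^{2n-4}N_{0,n}$ is a quasi-polynomial.

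Conversely, suppose that every $N^t_{0,n}$ is a quasi-polynomial, and that $k\geq4$ is the least index with $t_k\neq t_3^{k-2}$. Then $Q_n=N^t_{0,n}-t_3^{2n-4}N_{0,n}$ is a quasi-polynomial, and only fatgraphs with a vertex of valency at least $k$ contribute to it. Let $H$ be the union of the hyperplanes $\pm b_1\pm\dots\pm b_n=0$. The dual of a planar fatgraph with one vertex is a tree, so its count is at most 1 and is supported on $H$.

If $k$ is even, take $2n-4=k-2$. Then $Q_n$ is a non-zero multiple of $N_{(k)}$. It is thus a non-zero quasi-polynomial supported on $H$, which is impossible.

If $k$ is odd, put $l=3$ when $t_3\neq0$ and $l=k$ when $t_3=0$. For $n=(k+l)/2\geq4$ we get
\[ Q_n=\alpha N_{(k,l)}+\beta N_{(k+l-2)},\qquad\alpha\neq0.\]
A fatgraph $\Gamma$ with valencies $(k,l)$ is connected and has $n$ edges, so $A_\Gamma$ maps $\bz^n$ bijectively onto the lattice (\ref{eq:lattice}). Hence $Q_n$ is bounded. A bounded quasi-polynomial depends only on $\bb$ modulo some $M$.

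Construct $\Gamma_0$ from a planar fatgraph with valencies $(k-4,l)$ by inserting two nested loops in one corner of the first vertex. Label the boundary component between the loops by 1 and the innermost one by 2. The outer loop $E$ then has length $b_1-b_2$. Since the hyperplane $b_1=b_2$ is not contained in $H$, we can give $E$ length 0 and the other edges positive integer lengths so that the resulting $\bb\in\bz_+^n$ is not in $H$. Let $\bb'$ be $M$ times the column of $A_{\Gamma_0}$ belonging to $E$.

For a large integer $L$, neither $L\bb$ nor $L\bb+\bb'$ lies in $H$. Every $\Gamma$ with valencies $(k,l)$ and $N_\Gamma(L\bb)=1$ also has $N_\Gamma(L\bb+\bb')=1$, because its edge lengths are at least $L$ and change by a bounded amount. On the other hand $N_{\Gamma_0}(L\bb)=0$ and $N_{\Gamma_0}(L\bb+\bb')=1$. Thus $Q_n(L\bb+\bb')\neq Q_n(L\bb)$, although $\bb'\equiv0$ modulo $M$. This contradiction completes the proof.
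\end{proof}

\end{document}
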